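\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{\hat{\bf P}}
\def\EQ{\hat{\bf E}}
\def\B{\hat{\mathcal B}}
\def\r{{\mathbb R}}
\def\ee{\mathrm{e}}

\title{\bf A short proof of the convergence in law of the minimum of a branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent{\slshape\bfseries Summary.} A\"\i d\'ekon \cite{aidekon} found the limit law of $M_n-\frac32\ln n$, where $M_n$ is the minimum of a non-lattice branching random walk in the boundary case. We give a short proof of his theorem under the same assumptions. Once weighted by $\ee^{-M_n}$, the law of $M_n$ is that of a centered random walk killed at a stopping time which does not depend on $n$. Optional stopping and the ordinary local limit theorem then give the tail of $M_n$ at distance $\sqrt n$, and this suffices.
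\end{quote}

\section{Introduction}

Let $\mathcal L$ be a point process on $\r$, which may have infinitely many points. A branching random walk starts from a single ancestor at the origin. Every particle has children whose displacements from it form an independent copy of $\mathcal L$. We write $V(u)$ for the position of a particle $u$, $|u|$ for its generation, and $u_j$ for its ancestor in generation $j$. Our subject is
$$
M_n:=\min\{V(u):|u|=n\},\qquad \min\emptyset:=\infty .
$$

The setting is the boundary case,
\begin{equation}\label{boundary}
\E\Big[\sum_{|u|=1}1\Big]>1,\qquad \E\Big[\sum_{|u|=1}\ee^{-V(u)}\Big]=1,\qquad \E\Big[\sum_{|u|=1}V(u)\ee^{-V(u)}\Big]=0 .
\end{equation}
Put $y_\pm:=\max(\pm y,0)$, $X:=\sum_{|u|=1}\ee^{-V(u)}$ and $\tilde X:=\sum_{|u|=1}V(u)_+\ee^{-V(u)}$. Our other standing assumptions are those of \cite{aidekon}:
\begin{itemize}
\item $\mathcal L$ is non-lattice, that is, no set $a+h\mathbb Z$ almost surely contains all its points;
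\item the following moments are finite:
\begin{gather}
\sigma^2:=\E\Big[\sum_{|u|=1}V(u)^2\ee^{-V(u)}\Big]<\infty,\label{variance}\\
\E[X(\ln_+X)^2]<\infty,\qquad \E[\tilde X\ln_+\tilde X]<\infty.\label{log}
\end{gather}
\end{itemize}

For branching Brownian motion, the convergence of the centered extremum is due to Bramson \cite{bramson}, and the description of the limit as a mixture of Gumbel laws to Lalley and Sellke \cite{ls}. For branching random walks, the term $\frac32\ln n$ was identified by Hu and Shi \cite{hs} and by Addario-Berry and Reed \cite{abr}, and the limit law by A\"\i d\'ekon. It involves the {\it derivative martingale}
$$
D_n:=\sum_{|u|=n}V(u)\ee^{-V(u)},
$$
which has an almost sure limit $D_\infty\in[0,\infty)$, positive on survival (see \cite{bk,aidekon}; the Appendix gives a proof).

\begin{theorem}[A\"\i d\'ekon \cite{aidekon}]\label{main}
For some constant $C^*\in(0,\infty)$ and all $x\in\r$,
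$$
\lim_{n\to\infty}\P\Big(M_n\ge\frac32\ln n+x\Big)=\E\big[\ee^{-C^*\ee^xD_\infty}\big].
$$
\end{theorem}

\noindent{\bf Remark 1.} The proof in \cite{aidekon} (see also Shi's book \cite{shi}) rests on the asymptotics of $\P(M_n<\frac32\ln n-z)$ as $n\to\infty$ and then $z\to\infty$. So does the shorter proof of Bramson, Ding and Zeitouni \cite{bdz}, which assumes independent displacements with exponential moments and a square integrable number of children. Chataignier and Luo \cite{cl} recently carried the method of \cite{bdz} over to the present assumptions, and to $z=O(\sqrt n)$. These proofs confine the ancestral path of the minimum by a time-dependent barrier, estimate second moments of truncated particle counts, and call on local limit theorems for conditioned random walks. The proof below needs none of these three ingredients, and no earlier estimate on $M_n$. It relies on four classical facts about random walks, stated in Section \ref{s:rw}.

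\medskip
There are three steps. The first is a limit theorem for $M_n/\sqrt n$ under the weight $\ee^{-M_n}$. (Expectations carrying this weight are taken over $\{M_n<\infty\}$.)

\begin{proposition}\label{p:integral}
The limit $\kappa:=\lim_{n\to\infty}\E[(M_n)_-\ee^{-M_n}]$ exists in $(0,\infty)$. Set
$$
C^*:=\sqrt{\frac2\pi}\,\frac{\kappa}{\sigma^3},\qquad \rho(y):=C^*y_+\ee^{-y^2/(2\sigma^2)} .
$$
For every bounded continuous function $f$,
$$
\lim_{n\to\infty}\sqrt n\,\E\big[\ee^{-M_n}f(-M_n/\sqrt n)\big]=\int_\r f(y)\rho(y)\,dy .
$$
\end{proposition}

The second step makes this statement local.

\begin{proposition}\label{p:local}
Let $v_n(z):=\ee^z\,\P(M_n<-z)$. Then
$$
\lim_{n\to\infty}\ \sup_{z\in\r}\big|n\,v_n(z)-\rho(z/\sqrt n)\big|=0 .
$$
\end{proposition}

This is informative only when $z$ is of order $\sqrt n$, a scale at which logarithmic errors do no harm. In the third step we apply it to the subtrees rooted in generation $k$, where $k/n\to0$ very slowly. The particles that contribute to $D_k$ lie at height about $\sqrt k$, which is then within its reach. The exponent $\frac32$ comes from $n^{-1}\rho(z/\sqrt n)\approx C^*zn^{-3/2}$.

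\medskip
\noindent{\bf Remark 2.} Several ideas are borrowed. The change of measure is that of Lyons \cite{lyons}, and it is already applied to the minimal particle in \cite{aidekon}. The spine is read backwards by Madaule \cite{madaule}, by Berestycki, Brunet, Cortines and Mallein \cite{bbcm} and by Luo \cite{luo}; identity (\ref{key}) is a form of \cite[Lemma 5.3]{luo}, where it serves for large deviations. The link between the tail of a stopping time and the mean of the stopped walk appears in Novikov \cite{novikov} and in Denisov, Sakhanenko and Wachtel \cite{dsw}. Lemma \ref{l:sum} is a truncated first moment bound in the manner of \cite{bk} and of Boutaud and Maillard \cite{bm}. The passage from an integral to a local theorem follows a scheme of Denisov and Wachtel \cite{dw}. For the Fisher--KPP equation, Nolen, Roquejoffre and Ryzhik \cite{nrr} also locate the front from the diffusive scale. Finally, an equivalent formula for $C^*$ is in \cite{bdz,cl}, and for $z$ of order $\sqrt n$ the statement of Proposition \ref{p:local} is contained in \cite{cl}. Our contribution is the route: the stopping time argument of Section \ref{s:killed}, and the observation that it is enough for Theorem \ref{main}.

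\medskip
Section \ref{s:mto} sets up the backward construction and the random walk estimates. The three steps occupy Sections \ref{s:killed}, \ref{s:tail} and \ref{s:main}.

The letter $c$ stands for a finite positive constant, which may change from line to line and depends only on the laws involved. The notation $\E[Z;A]$ means $\E[Z{\bf 1}_A]$.

\section{The many-to-one lemma, read backwards}\label{s:mto}

By (\ref{boundary}), $W_n:=\sum_{|u|=n}\ee^{-V(u)}$ is a non-negative martingale with mean $1$. The maximal inequality shows that, for $\beta\ge0$,
\begin{equation}\label{omega}
\P(\Omega_\beta)\ge1-\ee^{-\beta},\qquad\text{where }\ \Omega_\beta:=\{V(u)\ge-\beta\text{ for all }u\}.
\end{equation}
Since $W_n<\infty$, the minimum of a non-empty generation is attained. We number the children of each particle, which orders every generation lexicographically. The {\it leader} of a generation is the first of its particles of minimal position.

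\subsection{Growing the tree from a leaf}

Under a probability $\Q$, let $(\mathcal L_j,i_j)_{j\ge1}$ be i.i.d.\ families of children, each with one marked child $i_j$, whose law is given by
$$
\EQ[F(\mathcal L_1,i_1)]=\E\Big[\sum_{|u|=1}\ee^{-V(u)}F(\mathcal L,u)\Big].
$$
Let $S_n$ be the sum of the displacements of $i_1,\dots,i_n$, and put
$$
Y_n:=-S_n,\qquad X_j:=\sum_{y\in\mathcal L_j}\ee^{-y}.
$$
Then $S$ and $Y$ are centered non-lattice random walks of variance $\sigma^2$, and $\EQ[(\ln_+X_1)^2]<\infty$ by (\ref{log}).

We build trees $\B_n$ of height $n$, with root at the origin and with a marked particle $w$ in the last generation. The tree $\B_0$ consists of $w$ alone. At {\it step} $n$, take a new root with children $\mathcal L_n$. Attach a translate of $\B_{n-1}$ at the child $i_n$, and let every other child start an independent ordinary branching random walk, run for $n-1$ generations. The result is $\B_n$. The steps are independent, and in $\B_n$ we have $V(w)=S_n$.

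\begin{lemma}\label{l:mto}
Let $\mathcal B_n$ be the original branching random walk up to generation $n$. For any measurable $F\ge0$,
$$
\E\Big[\sum_{|u|=n}\ee^{-V(u)}F(\mathcal B_n,u)\Big]=\EQ[F(\B_n,w)].
$$
\end{lemma}

\begin{proof}
The case $n=0$ is clear. For $n\ge1$, split the sum according to $i=u_1$ and write $\ee^{-V(u)}=\ee^{-V(i)}\ee^{-(V(u)-V(i))}$. Given the first generation and the subtrees of the other children, the induction hypothesis replaces the subtree of $i$, marked at $u$, by $(\B_{n-1},w)$. The remaining sum over $i$, with weights $\ee^{-V(i)}$, replaces the first generation by $(\mathcal L_n,i_n)$.
\end{proof}

The ancestors of $w$ in $\B_n$ are at $(S_n-S_{n-j})_{j\le n}$, a vector with the law of $(S_j)_{j\le n}$. We thus recover the usual many-to-one formula: for $f\ge0$,
\begin{equation}\label{mto}
\E\Big[\sum_{|u|=n}\ee^{-V(u)}f(V(u_1),\dots,V(u_n))\Big]=\EQ[f(S_1,\dots,S_n)].
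\end{equation}

Now define
$$
\tau:=\inf\{n\ge1:\ w\text{ is not the leader of the last generation of }\B_n\}.
$$
This is a stopping time for the filtration generated by the steps. The tree $\B_{n+1}$ contains a translate of $\B_n$, ordered in the same way, so once $w$ has lost the lead it never regains it. Hence $\tau>n$ if and only if $w$ is the leader in $\B_n$. Taking $F=f(-V(u)){\bf 1}_{\{u\text{ is the leader}\}}$ in Lemma \ref{l:mto} gives our basic identity: for $f\ge0$,
\begin{equation}\label{key}
\E\big[\ee^{-M_n}f(-M_n)\big]=\EQ[f(Y_n);\,\tau>n].
\end{equation}

The competitors of $w$ will be controlled by a single first moment. Let $Z_j$ be the sum of $\ee^{V(w)-V(u)}$ over the particles $u$ of the last generation that are added at step $j$. Later translations do not change it. If $\mathscr G$ is the $\sigma$-algebra generated by $(\mathcal L_j,i_j)_{j\ge1}$, then $\E[W_{j-1}]=1$ gives
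\begin{equation}\label{Z}
\EQ[Z_j\,|\,\mathscr G]\le X_j\ee^{-Y_j}.
\end{equation}

\subsection{Estimates for the one-dimensional random walk}\label{s:rw}

In this subsection $(U_n)$ is any centered non-lattice random walk with finite variance and $U_0=0$. Let $g$ be the centered Gaussian density with the variance of $U_1$, and let $T_b:=\inf\{n\ge1:U_n<-b\}$. We take the following four facts from the literature.
\begin{itemize}
\item[(F1)] $\P(T_b>n)\le c(1+b)n^{-1/2}$ for all $b\ge0$ and $n\ge1$ (Kozlov \cite{kozlov}).
\item[(F2)] $\E|U_{T_0}|<\infty$ (Feller \cite[XVIII.5, Theorem 1]{feller}).
\item[(F3)] $\sum_{j\ge0}\P(U_j\in[y,y+1],\,T_0>j)\le c$ for all $y$. By the duality lemma \cite[XII.2]{feller}, this sum is the renewal measure of $[y,y+1]$ for the weak ascending ladder heights.
\item[(F4)] For each $h>0$, $\sqrt n\,\P(U_n\in(y,y+h])-h\,g(y/\sqrt n)\to0$ uniformly in $y\in\r$ (Stone \cite{stone}).
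\end{itemize}
In particular, by (F4),
\begin{equation}\label{conc}
\P(U_n\in[y,y+1])\le cn^{-1/2},\qquad y\in\r,\ n\ge1 .
\end{equation}
The function $\varphi(y):=\ee^{-y}{\bf 1}_{\{y>0\}}$ is within a factor $\ee^h$ of $\sum_{i\ge0}\ee^{-ih}{\bf 1}_{(ih,ih+h]}(y)$. Applying (F4) to this sum and letting $h\to0$, we get
\begin{equation}\label{stone}
\sup_{y\in\r}\big|\sqrt n\,\E[\varphi(U_n-y)]-g(y/\sqrt n)\big|\longrightarrow0 .
\end{equation}

The bounds in the next lemma are standard.

\begin{lemma}\label{l:rw}
For $b\ge0$ and $n\ge1$,
\begin{gather}
\E[U_n^2;\,T_b>n]\le c(1+b)\sqrt n,\qquad \E[|U_n|;\,T_b>n]\le c(1+b),\label{moments}\\
\P(U_n\le b,\,T_b>n)\le c(1+b)^3n^{-3/2}.\label{ballot}
\end{gather}
\end{lemma}

\begin{proof}
By optional stopping and (F1), $\E[U_{n\wedge T_b}^2]=\E[U_1^2]\,\E[n\wedge T_b]\le c(1+b)\sqrt n$. This gives the first bound, and the second follows from it by Cauchy--Schwarz and (F1).

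For (\ref{ballot}), assume $n\ge3$ and let $r:=\lfloor n/3\rfloor$. The event implies that $T_b>r$, that $U_{n-j}-U_n\ge-2b$ for all $j\le r$, and that $|U_n|\le b$. The first two conditions are independent, and each has probability at most $c(1+b)n^{-1/2}$, by (F1) for $U$ and $-U$. Given the first $r$ and the last $r$ increments, the third satisfies the same bound by (\ref{conc}).
\end{proof}

The following lemma will give $C^*>0$.

\begin{lemma}\label{l:sum}
Suppose that the pairs $(U_j-U_{j-1},\xi_j)$ are i.i.d., with $\xi_j\ge0$ and $\E[(\ln_+\xi_1)^2]<\infty$. Let $A_n:=\sum_{j=1}^n\xi_j\ee^{-U_j}$. Then
$$
\inf_{n\ge1}\E\Big[\frac{U_n}{1+A_n};\,T_0>n\Big]>0 .
$$
\end{lemma}

\begin{proof}
By optional stopping, $\E[U_n;T_0>n]=\E[-U_{T_0};T_0\le n]\ge\E[(U_1)_-]>0$. It is therefore enough to show that $\E[U_n;T_0>n,A_n>K]\to0$ as $K\to\infty$, uniformly in $n$. We have ${\bf 1}_{\{A_n>K\}}\le\sum_{j\le n}\min(1,\xi_j\ee^{-U_j}/K)$. The Markov property at time $j$ and (\ref{moments}) give
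$$
\E[U_n;\,T_0>n,\,A_n>K]\le c\sum_{j\ge1}\E\big[(1+U_j)\min(1,\xi_j\ee^{-U_j}/K);\,T_0>j\big].
$$
By dominated convergence, we only have to check that this series is finite for $K=1$. The variable $\zeta_j:=\ln_+\xi_j+|U_j-U_{j-1}|$ is square integrable and independent of $(U_1,\dots,U_{j-1})$. So, by (F3), the series is at most
\begin{align*}
&\sum_{j\ge1}\E\big[(1+U_{j-1}+\zeta_j)\min(1,\ee^{\zeta_j-U_{j-1}});\,T_0>j-1\big]\\
&\qquad\le c\,\E\Big[\sum_{i\ge0}(2+i+\zeta_1)\min(1,\ee^{\zeta_1-i})\Big]\le c\,\E[(1+\zeta_1)^2]<\infty.\qedhere
\end{align*}
\end{proof}

\section{The random walk killed at time $\tau$}\label{s:killed}

By (\ref{key}), Proposition \ref{p:integral} is a statement about $Y_n$ on the event $\{\tau>n\}$. We will see that $\tau$ behaves like the time at which $Y$ first becomes negative. In this section and the next, $T_b$ and $g$ refer to $U=Y$.

\subsection{The walk at time $\tau$}

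\begin{lemma}\label{l:tau}
We have $\EQ[\tau\wedge n]\le c\sqrt n$ for $n\ge1$, and $\EQ[\sup_{j\le\tau}(Y_j)_-]<\infty$.
\end{lemma}

\begin{proof}
By (\ref{key}), $\Q(Y_j<-b,\,\tau>j)=\E[\ee^{-M_j};M_j>b]\le\ee^{-b}$. Taking $b=3\ln n$ and using (\ref{ballot}), we obtain for $n\ge1$
$$
\Q(Y_n\le0,\,\tau>n)\le\Q(Y_n\le b,\,T_b>n)+n\ee^{-b}\le c(1+\ln n)^3n^{-3/2}.
$$
This is summable in $n$. Let $0=\theta_0<\theta_1<\cdots$ be the strict descending ladder epochs of $Y$. Since $Y_{\theta_i}\le0$,
$$
G:=\sum_{i\ge0}\Q(\theta_i<\tau)\le\sum_{n\ge0}\Q(Y_n\le0,\,\tau>n)<\infty .
$$
In particular $\tau<\infty$ almost surely. Running the walk up to the first ladder epoch $\theta_i\ge\tau$, we see that
$$
\tau\wedge n\le\sum_{i\ge0}{\bf 1}_{\{\theta_i<\tau\}}\big((\theta_{i+1}-\theta_i)\wedge n\big),\qquad
\sup_{j\le\tau}(Y_j)_-\le\sum_{i\ge0}{\bf 1}_{\{\theta_i<\tau\}}(Y_{\theta_i}-Y_{\theta_{i+1}}).
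$$
By the strong Markov property at $\theta_i$, the two sums have means $G\,\EQ[T_0\wedge n]$ and $G\,\EQ|Y_{T_0}|$. We conclude by (F1) and (F2).
\end{proof}

Markov's inequality gives the first of the following bounds. The second follows from it by applying (\ref{conc}) to the increments after time $\lfloor n/2\rfloor$. For $n\ge1$ and $y\in\r$,
\begin{equation}\label{tautail}
\Q(\tau>n)\le\frac c{\sqrt n},\qquad \Q(Y_n\in[y,y+1],\,\tau>n)\le\frac cn .
\end{equation}

\begin{lemma}\label{l:kappa}
The variable $Y_\tau$ is integrable, $\kappa:=-\EQ[Y_\tau]$ is positive, and
\begin{equation}\label{limits}
\EQ[(Y_n)_-;\,\tau>n]\longrightarrow0,\qquad \EQ[(Y_n)_+;\,\tau>n]\longrightarrow\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Since $Y_{\tau\wedge n}$ is centered, $\EQ|Y_{\tau\wedge n}|=2\EQ[(Y_{\tau\wedge n})_-]$, which is bounded by Lemma \ref{l:tau}. So $Y_\tau$ is integrable by Fatou's lemma. The first limit holds by dominated convergence, again thanks to Lemma \ref{l:tau}. The second follows because $\EQ[Y_n;\tau>n]=-\EQ[Y_\tau;\tau\le n]\to\kappa$.

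It remains to show that $\kappa>0$. The function $f(y):=y_-\ee^{-y}$ is non-increasing. So $f(M_n)$ is at least the average of the $f(V(u))$, $|u|=n$, with weights $\ee^{-V(u)}/W_n$. In $\B_n$, we have $W_n=\ee^{Y_n}(1+Z_1+\dots+Z_n)$ and $f(V(w))=(Y_n)_+\ee^{Y_n}$. We use in turn (\ref{key}), Lemma \ref{l:mto}, and Jensen's inequality given $\mathscr G$ together with (\ref{Z}):
$$
\EQ[(Y_n)_+;\,\tau>n]=\E[f(M_n)]\ge\EQ\Big[\frac{(Y_n)_+}{1+\sum_{j=1}^nZ_j}\Big]\ge\EQ\Big[\frac{(Y_n)_+}{1+\sum_{j=1}^nX_j\ee^{-Y_j}}\Big].
$$
The right-hand side is bounded away from $0$ by Lemma \ref{l:sum}.
\end{proof}

\subsection{Proof of Proposition \ref{p:integral}}

The assertion on $\kappa$ is given by (\ref{key}) and Lemma \ref{l:kappa}. We have to prove that the measures
$$
\mu_n(dy):=\sqrt n\,\Q(Y_n/\sqrt n\in dy,\ \tau>n)
$$
converge weakly to $\rho(y)dy$. Their masses are bounded by (\ref{tautail}), and $\int|y|\,\mu_n(dy)=\EQ[|Y_n|;\tau>n]$ is bounded by (\ref{limits}). So the sequence is relatively compact. A limit point does not charge $(-\infty,0)$, by the first limit in (\ref{limits}). It does not charge $0$ either, since $\mu_n((-\varepsilon,\varepsilon))\le c(\varepsilon+n^{-1/2})$ by (\ref{tautail}).

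A finite measure on $(0,\infty)$ is determined by its sine transform, as one sees by extending it to an odd signed measure on $\r$. Since $\rho=-2\kappa g'$ on $(0,\infty)$, an integration by parts gives $\int\sin(ty)\rho(y)dy=\kappa t\ee^{-\sigma^2t^2/2}$. It is thus enough to show that, for each $t\in\r$,
\begin{equation}\label{sine}
\int\sin(ty)\,\mu_n(dy)\longrightarrow\kappa t\ee^{-\lambda},\qquad\text{where }\lambda:=\sigma^2t^2/2 .
\end{equation}

For large $n$ we can write $\EQ[\ee^{itY_1/\sqrt n}]=\ee^{-\lambda_n/n}$, with complex numbers $\lambda_n\to\lambda$. Optional stopping for the martingale $j\mapsto\exp(itY_j/\sqrt n+\lambda_nj/n)$ gives
$$
\EQ\Big[\exp\Big(\frac{itY_{\tau\wedge n}}{\sqrt n}+\lambda_n\frac{\tau\wedge n}n\Big)\Big]=1 .
$$
Replacing $\lambda_n$ by $\lambda$ changes the left-hand side by $O(|\lambda_n-\lambda|\,\EQ[\tau\wedge n]/n)$, which is $o(n^{-1/2})$ by Lemma \ref{l:tau}. After this replacement, take imaginary parts and multiply by $\sqrt n$:
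$$
\ee^{\lambda}\int\sin(ty)\,\mu_n(dy)+\EQ\Big[\sqrt n\,\sin\Big(\frac{tY_\tau}{\sqrt n}\Big)\ee^{\lambda\tau/n};\,\tau\le n\Big]=o(1).
$$
The integrand in the second term is bounded by $\ee^\lambda|tY_\tau|$, so this term tends to $t\,\EQ[Y_\tau]=-\kappa t$. This proves (\ref{sine}). \qed

\section{The tail of the minimum at distance $\sqrt n$}\label{s:tail}

Recall that $\varphi(y)=\ee^{-y}{\bf 1}_{\{y>0\}}$. By (\ref{key}) and (\ref{tautail}), for $n\ge1$ and $z\in\r$,
\begin{equation}\label{v}
v_n(z)=\EQ[\varphi(Y_n-z);\,\tau>n]\le\frac cn .
\end{equation}
Fix $\delta\in(0,\frac12)$, and for $n\ge1/\delta$ let $\ell:=\lfloor\delta n\rfloor$ and $m:=n-\ell$. We switch off the killing during the last $\ell$ steps, and consider
$$
\bar v_n(z):=\EQ[\varphi(Y_n-z);\,\tau>m]\ge v_n(z).
$$
The next lemma bounds the cost of doing so. The constants $c$ below do not depend on $\delta$.

\begin{lemma}\label{l:free}
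For $z>0$, we have $\bar v_n(z)-v_n(z)\le c\delta/z^2$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the event that the last generation of $\B_n$ contains a particle which was added after step $m$ and has position less than $-z$. If $m<\tau\le n$, the leader in $\B_n$ was added after step $m$, and its position is at most $V(w)=-Y_n$. Thus $\{m<\tau\le n,\,Y_n>z\}\subset\Gamma$. Both $\Gamma$ and $Y_n-Y_m$ depend only on steps $m+1,\dots,n$. Conditioning on these steps and using (\ref{v}), we get
$$
\bar v_n(z)-v_n(z)\le\EQ[\varphi(Y_n-z);\,\tau>m,\,\Gamma]=\EQ[v_m(z-Y_n+Y_m);\,\Gamma]\le\frac cn\,\Q(\Gamma).
$$
Moreover ${\bf 1}_\Gamma\le\ee^{Y_n-z}\sum_{j=m+1}^nZ_j$, so $\Q(\Gamma\,|\,\mathscr G)\le\ee^{-z}\sum_{j=m+1}^nX_j\ee^{Y_n-Y_j}$ by (\ref{Z}). The inequalities of Kolmogorov and Chebyshev now give
$$
\Q(\Gamma)\le\Q\Big(\max_{m<j\le n}(Y_n-Y_j)>\frac z3\Big)+\ell\,\Q\Big(\ln X_1>\frac z3\Big)+\ell\,\ee^{-z/3}\le\frac{c\,\ell}{z^2}.
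$$
Since $\ell\le\delta n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
Here $o(1)$ refers to $n\to\infty$ with $\delta$ fixed, and is uniform in $z\in\r$. Apply (\ref{stone}) to the last $\ell$ increments of $Y$. As the masses of the $\mu_m$ are bounded,
$$
n\bar v_n(z)=\frac n{\sqrt{m\ell}}\int g\Big(\frac{z-y\sqrt m}{\sqrt\ell}\Big)\mu_m(dy)+o(1).
$$
As functions of $y$, the integrands are bounded and Lipschitz, uniformly in $z$ and $n$. Weak convergence is uniform over such a family, so Proposition \ref{p:integral} allows us to replace $\mu_m(dy)$ by $\rho(y)dy$. After a change of variables,
$$
n\bar v_n(z)=\frac nm\int\rho\Big(\frac{z-s\sqrt\ell}{\sqrt m}\Big)g(s)\,ds+o(1).
$$
The function $\rho$ is bounded and Lipschitz, and $y\rho'(y)$ is bounded. It follows that
\begin{equation}\label{vbar}
|n\bar v_n(z)-\rho(z/\sqrt n)|\le c\sqrt\delta+o(1).
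\end{equation}
If $z\ge\delta^{1/3}\sqrt n$, then $0\le n\bar v_n(z)-nv_n(z)\le c\delta^{1/3}$ by Lemma \ref{l:free}. If $z<\delta^{1/3}\sqrt n$, then $\rho(z/\sqrt n)\le C^*\delta^{1/3}$, while $0\le v_n(z)\le\bar v_n(z)$. In both cases (\ref{vbar}) gives
$$
|nv_n(z)-\rho(z/\sqrt n)|\le c\delta^{1/3}+o(1).
$$
We let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

Fix $x\in\r$ and write $a:=\frac32\ln n+x$. By Proposition \ref{p:local},
$$
\eta_n:=\sup_{j\ge n/2}\ \sup_{z\in\r}\big|jv_j(z)-\rho(z/\sqrt j)\big|\longrightarrow0 .
$$
Let $k:=\lceil n\eta_n+\sqrt n\rceil$ and $m:=n-k$. Then $k/n\to0$, and we take $n$ so large that $m\ge n/2$. By the branching property at generation $k$,
\begin{equation}\label{product}
\P(M_n\ge a)=\E\Big[\prod_{|u|=k}(1-p_u)\Big],\qquad p_u:=\ee^{a-V(u)}v_m(V(u)-a).
\end{equation}
We claim that, in probability as $n\to\infty$,
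\begin{equation}\label{claim}
\sum_{|u|=k}p_u\longrightarrow C^*\ee^xD_\infty,\qquad \max_{|u|=k}p_u\longrightarrow0,
\end{equation}
an empty maximum being $0$. Since $\ee^{-p-p^2}\le1-p\le\ee^{-p}$ for $p\in[0,\frac12]$, the product in (\ref{product}) then tends to $\exp(-C^*\ee^xD_\infty)$ in probability, and the theorem follows by bounded convergence. By (\ref{omega}), it is enough to prove (\ref{claim}) on $\Omega_\beta$, for each fixed $\beta\ge0$.

We begin with the sum. The function $\rho$ is Lipschitz and satisfies $|\rho(s)-C^*s_+|\le cs^2$. Hence, for $y\ge-\beta$,
$$
\big|m^{3/2}v_m(y-a)-C^*y\big|\le\eta_n\sqrt n+c\Big(|a|+\beta+\frac{y^2}{\sqrt n}\Big).
$$
Take $y=V(u)$, multiply by $\ee^{-V(u)}$ and sum over $|u|=k$. On $\Omega_\beta$, all ancestral paths stay in $[-\beta,\infty)$. So (\ref{mto}), followed by (F1) and (\ref{moments}) for the walk $S$, gives
$$
\E\Big[\Big|m^{3/2}\ee^{-a}\sum_{|u|=k}p_u-C^*D_k\Big|;\,\Omega_\beta\Big]\le c(1+\beta)\Big(\frac{\eta_n\sqrt n+|a|+\beta}{\sqrt k}+\sqrt{\frac kn}\,\Big).
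$$
The right-hand side tends to $0$, because $\eta_n\sqrt{n/k}\le\sqrt{\eta_n}$, $k\ge\sqrt n$ and $k/n\to0$. Since $m^{3/2}\ee^{-a}\to\ee^{-x}$ and $D_k\to D_\infty$, this is the first half of (\ref{claim}).

For the maximum, let $b:=\frac23\ln n$. As soon as $b\ge\beta$, (\ref{mto}) and (\ref{ballot}) give
$$
\P(M_k\le b,\ \Omega_\beta)\le\ee^b\,\Q\Big(S_k\le b,\ \min_{j\le k}S_j\ge-b\Big)\le c\,n^{2/3}(1+\ln n)^3n^{-3/4}\longrightarrow0 .
$$
On $\{M_k>b\}$, the bound (\ref{v}) shows that every $p_u$ is at most $c\,\ee^{a-b}/n=c\,\ee^xn^{-1/6}$. This proves (\ref{claim}), and with it the theorem. \qed

\appendix
\section{The derivative martingale}

The proof above uses only the existence of the finite limit $D_\infty$, which is due to Biggins and Kyprianou \cite{bk}. Its positivity on survival, obtained under the present assumptions in \cite{aidekon}, shows that the limit law given survival has no mass at $+\infty$. For completeness we derive both facts from Section \ref{s:mto}. Here $T_b$ refers to the walk $S$.

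\begin{proposition}
The martingale $D_n$ converges almost surely to some $D_\infty\in[0,\infty)$, and $D_\infty>0$ almost surely on survival.
\end{proposition}

\begin{proof}
Freeze each line of descent when it first goes below $-\beta$. Let $\bar D_n$ be the sum of $V(u)\ee^{-V(u)}$ over the particles present at time $n$, frozen or not. By (\ref{mto}) and (\ref{moments}),
$$
\E|\bar D_n|\le\EQ|S_{n\wedge T_\beta}|=2\EQ[(S_n)_+;\,T_\beta>n]\le c(1+\beta).
$$
By (\ref{boundary}), $\bar D_n$ is a martingale, so it converges. It equals $D_n$ on $\Omega_\beta$, and hence $D_n$ converges almost surely by (\ref{omega}). Also $\E[W_n;\Omega_\beta]\le\Q(T_\beta>n)\to0$, so the martingale $W_n$ tends to $0$ almost surely. Thus $M_n\to\infty$, and eventually all terms of $D_n$ are positive.

Let $D_n'$ be the part of the sum $D_n$ that comes from particles whose ancestral path stays in $[0,\infty)$. By (\ref{mto}) and (\ref{moments}), the descendants of a particle at $y\ge0$ contribute at most $c(1+y)\ee^{-y}$ to $D'_n$ on average. Put $\tilde X_j:=\sum_{y\in\mathcal L_j}y_+\ee^{-y}$. Apply Lemma \ref{l:mto} and Jensen's inequality given $\mathscr G$, and then reverse the order of the pairs $(\mathcal L_j,i_j)_{j\le n}$. Since $w$ itself contributes at most $1$, and $(1+s)\ee^{-s}\le2\ee^{-s/2}$ for $s\ge0$, we find
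$$
\E\Big[\frac{D_n'}{1+D_n'}\Big]\ge\EQ\Big[\frac{S_n}{2+c\sum_{j=1}^n(X_j+\tilde X_j)\ee^{-S_{j-1}/2}};\,T_0>n\Big].
$$
By Cauchy--Schwarz, $\tilde X^2\le X\sum_{|u|=1}V(u)^2\ee^{-V(u)}$, so $\EQ[(\tilde X_1/X_1)^2]\le\sigma^2$. Therefore $\ln_+(X_1+\tilde X_1)$ is square integrable under $\Q$. Lemma \ref{l:sum}, with $U=S/2$ and $\xi_j=(X_j+\tilde X_j)\ee^{(S_j-S_{j-1})/2}$, shows that the right-hand side is bounded away from $0$. As $D'_n\le D_n$ eventually, $p:=\P(D_\infty=0)<1$.

Finally, for each child $u$ of the root, $D_\infty\ge\ee^{-V(u)}D_\infty^{(u)}$, where $D_\infty^{(u)}$ is the corresponding limit in the subtree of $u$. So $p\le\E[p^N]$, where $N$ is the number of children. For a supercritical offspring law, this and $p<1$ force $p$ to be at most the extinction probability. Since $D_\infty=0$ on extinction, the proof is complete.
\end{proof}

\end{document}
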